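\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\title{Optimal intrinsic Hardy-Orlicz spaces of conformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\partial\D}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\hphi}{\widehat{\phi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We show that the Hardy-Orlicz space $H^\psi$ and the intrinsic Hardy-Orlicz space $H^\psi_I$ contain the same conformal mappings of the disk if and only if $\int_1^t\psi(s)s^{-3/2}ds$ is doubling at infinity. More generally, we determine all pairs of growth functions for which $H^\psi\subset H^\phi_I$, and we find the smallest such $H_I^\phi$ for every $\psi$. The same problems are solved for $K$-quasiconformal mappings of the disk, for each $K$. We also prove that the best constant comparing the intrinsic and the classical $H^p$ norms of conformal mappings is $\sqrt{2p}+O(1)$.
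\end{abstract}

\maketitle

\section{Introduction}

By a \textit{growth function} we mean a continuous, strictly increasing $\psi:[0,\infty)\to[0,\infty)$ that vanishes at $0$. For a conformal mapping $f$ of the unit disk $\D$, let $|f(z)|_I$ be the infimum of the lengths of the curves that join $f(0)$ to $f(z)$ in $f(\D)$. The Hardy-Orlicz space $H^\psi$ and the intrinsic Hardy-Orlicz space $H^\psi_I$ consist of those conformal mappings for which
\[
\sup_{0<r<1}\int_{\Sn}\psi(\delta|f(r\omega)|)\,d\sigma<\infty,
\qquad\text{respectively}\qquad
\sup_{0<r<1}\int_{\Sn}\psi(\delta|f(r\omega)|_I)\,d\sigma<\infty,
\]
for some $\delta>0$, where $\sigma$ is arc length. One always has $H^\psi_I\subset H^\psi$.

The intrinsic spaces were introduced by Koskela and Benedict \cite{KB}. They proved that $H^\psi=H^\psi_I$ when $\psi$ is \textit{doubling}, meaning that $\psi(2t)\le C\psi(t)$ for all $t$, and used spiral domains to show that equality fails for $\psi(t)=\exp(t^p)-1$, $0<p\le2$. Benedict \cite{B1,B2} characterized each of the two spaces by its own maximum modulus, in the settings of quasiconformal mappings and of conformal densities. For $\psi(t)=t^p$ and quasiconformal mappings of $\D$, the equivalence of the euclidean and the intrinsic conditions appears in the recent work of Grochulska, Koskela, Li and Shen \cite[Theorem 1.2]{GKLS}.

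In this paper we decide when the two spaces agree, with no assumption on $\psi$. The answer involves the function
\begin{equation}\label{hat}
\hpsi(t)=1+\int_1^{\max\{t,1\}}\frac{\psi(s)}{s^{3/2}}\,ds,\qquad 0\le t\le\infty .
\end{equation}

\begin{theorem}\label{equal}
Let $\psi$ be a growth function. Then $H^\psi=H^\psi_I$ if and only if $\hpsi$ is doubling.
\end{theorem}

A change of variables shows that $\hpsi$ is doubling whenever $\psi$ is, so this contains the theorem of \cite{KB}. It also provides a converse to that theorem for all convex $\psi$.

\begin{corollary}\label{convex}
Let $\psi$ be a growth function such that $\psi(t)/t^p$ is nondecreasing on $[1,\infty)$ for some $p>1/2$. Then $H^\psi=H^\psi_I$ if and only if $\psi(2t)\le C\psi(t)$ for some $C$ and all $t\ge1$. This statement is false for $p=1/2$.
\end{corollary}

When the spaces differ, one would like to know exactly how much integrability is lost. Set
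\begin{equation}\label{W}
W_\psi(y)=\int_0^\infty\Big(\log^+\frac{y}{\hpsi(t)}\Big)^{1/2}dt\in[0,\infty],\qquad y\ge1 .
\end{equation}
Theorem \ref{equal} is a consequence of our main result.

\begin{theorem}\label{main}
Let $\psi$ and $\phi$ be growth functions. Then $H^\psi\subset H^\phi_I$ if and only if there are $\delta,C>0$ such that
\begin{equation}\label{cond}
\hphi\big(\delta W_\psi(y)\big)\le Cy\qquad\text{for all }y\ge1 .
\end{equation}
Moreover, among the spaces $H^\phi_I$ that contain $H^\psi$ there is a smallest one.
\end{theorem}

The growth function of the smallest space is given in \eqref{sharp}. As an example, let $\psi(t)=\exp(t^p)-1$ with $p>0$. Then $W_\psi(y)$ is comparable to $(\log y)^{1/p+1/2}$ for large $y$, and the optimal target is given by $\phi(t)=\exp(t^q)-1$ with $1/q=1/p+1/2$. By the Gehring-Hayman theorem \cite{GH} and Lemma \ref{maxmod} below, a conformal mapping lies in $H^\phi_I$ exactly when
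\[
\int_{\Sn}\phi\Big(\delta\int_0^1|f'(r\omega)|\,dr\Big)d\sigma<\infty\quad\text{for some }\delta>0,
\]
so Theorem \ref{main} also gives the optimal Orlicz integrability of the lengths of the images of the radii.

The exponent in \eqref{hat} reflects the growth of the Koebe function. It is the only thing that changes for quasiconformal mappings.

\begin{theorem}\label{qc}
Fix $K\ge1$, and define the spaces using $K$-quasiconformal mappings of $\D$ in place of conformal ones. Then Theorems \ref{equal} and \ref{main} hold with $3/2$ replaced by $1+\frac1{2K}$ in \eqref{hat}, and Corollary \ref{convex} holds with $1/2$ replaced by $\frac1{2K}$.
\end{theorem}

Our last result makes the case $\psi(t)=t^p$ quantitative. Let $C_p$ be the least constant such that
\[
\sup_{0<r<1}\int_{\Sn}|f(r\omega)|_I^p\,d\sigma\le C_p^p\sup_{0<r<1}\int_{\Sn}|f(r\omega)|^p\,d\sigma
\]
for all conformal mappings of $\D$ with $f(0)=0$.

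\begin{theorem}\label{constant}
There is an absolute constant $C$ such that for all $p\ge2$
\[
\sqrt{2p}-2\pi\le C_p\le\sqrt{2p}+C\,\frac{\log p}{\sqrt p}.
\]
\end{theorem}

In place of the good-$\lambda$ inequality of \cite{KB} we use a pointwise bound for the intrinsic maximum modulus by a fractional integral, of order $1/2$, of the euclidean one. This leads to the sufficiency of \eqref{cond} in Section 4. In Section 5 we construct mappings with prescribed maximum modulus for which the bound is sharp, and obtain the necessity. Sections 6 and 7 contain the remaining proofs.

\section{Basic Definitions}

In Sections 2--6 we fix $K\ge1$ and put $\kappa=\frac1{2K}$. The spaces $H^\psi$ and $H^\psi_I$ consist of $K$-quasiconformal mappings $f:\D\to\mathbb{C}$, and
\[
\hpsi(t)=1+\int_1^{\max\{t,1\}}\psi(s)s^{-1-\kappa}\,ds .
\]
The conformal case is $K=1$, so Theorem \ref{qc} is proved together with the results that it extends. Nondecreasing functions are extended to $\infty$ by their limits. The growth functions in \cite{KB} are differentiable. This makes no difference, since $\psi$ and $\frac1t\int_0^t\psi$ define the same spaces and the values near $0$ play no role.

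Both spaces are invariant under $f\mapsto af+b$, $a\neq0$, and \textit{we always assume that $f(0)=0$}. We write $d_I$ for the path distance in $f(\D)$, and $d_f(z)$ for the euclidean distance from $f(z)$ to $\partial f(\D)$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

The hyperbolic metric $d_h$ of $\D$ is normalized so that the point $r_x=\tanh(x/2)$ has distance $x$ from $0$, and $B_h(z,s)$ denotes an open hyperbolic disk. Note that $e^{-x}\le1-r_x\le2e^{-x}$. We regard the two maximum moduli as functions of $x\geq0$:
\[
M(x)=\max_{|z|\le r_x}|f(z)|,\qquad M_I(x)=\max_{|z|\le r_x}|f(z)|_I .
\]
For a nondecreasing $N:[0,\infty)\to[0,\infty]$ we write $N\in\LL^\psi$ if
\[
\int_0^\infty\psi(\delta N(x))e^{-x}\,dx<\infty\quad\text{for some }\delta>0,
\]
and we define $\LL^{\hpsi}$ in the same way. If $N_1(x)\le CN_2(x+1)+C$ and $N_2$ belongs to one of these classes, then so does $N_1$.

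A \textit{profile} is a nondecreasing sequence $(u_k)_{k\ge0}$ in $[0,\infty]$ with $u_0=0$. It is \textit{finite} if all its terms are. With a profile we associate the points $x_k=u_k+\kappa k$ and four nondecreasing functions on $[0,\infty)$:
\begin{align*}
N(x)&=\sup\{e^k:x_k\le x\},&\Lambda(x)&=\sum_{k\ge0}e^k\sqrt{(x-x_k)_+},\\
T(u)&=\sup\{e^k:u_k\le u\},&S(u)&=\sum_{k\ge0}e^k\sqrt{(u-u_k)_+}.
\end{align*}
The last two may take the value $\infty$. One should think of $x_k$ as the time at which $M$ reaches $e^k$, and of $u_k$ as the delay relative to the fastest possible growth.

\section{Koebe, Mori, and length-area estimates}

The constants in this section depend only on $K$. We start with standard distortion estimates.

\begin{lemma}\label{distortion}
If $z,z'\in\D$ and $s=d_h(z,z')$, then
\begin{gather}
d_I(f(z),f(z'))\le Cd_f(z)\min\{s,1\}^{1/K}e^{s/\kappa},\label{upper}\\
B(f(z),c\,d_f(z))\subset f(B_h(z,1/2)).\label{cover}
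\end{gather}
Moreover, for $x\ge1$, $|z|\le r_x$ and all $s\ge0$,
\begin{equation}\label{growth}
d_f(z)\le CM(x),\qquad M(x+s)\le Ce^{s/\kappa}M(x),\qquad M_I(x+s)\le Ce^{s/\kappa}M_I(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be an automorphism of $\D$ with $\tau(0)=z$ and $\tau(r_s)=z'$. Write $f\circ\tau=g\circ h$, where $g$ is conformal and $h$ is a $K$-quasiconformal mapping of $\D$ onto itself with $h(0)=0$. By Mori's theorem \cite[Chapter III]{A}, both $h$ and $h^{-1}$ are H\"older continuous on $\overline{\D}$ with exponent $1/K$ and constant $16$. Hence $v=h(r_s)$ satisfies $|v|\le16\min\{s,1\}^{1/K}$ and $1-|v|\ge ce^{-Ks}$, and $h(B_h(0,1/2))\supset B(0,c)$. The Koebe theorems \cite[Section 1.3]{P} give $d_f(z)\le|g'(0)|\le4d_f(z)$ as well as
\[
\length(g([0,v]))\le\frac{|g'(0)||v|}{(1-|v|)^2},\qquad g(B(0,c))\supset B\big(g(0),c|g'(0)|/4\big).
\]
This proves \eqref{upper} and \eqref{cover}. By \eqref{cover} we have $d_f(0)\le CM(1)$, so $d_f(z)\le|f(z)|+d_f(0)\le CM(x)$. The rest of \eqref{growth} now follows from \eqref{upper}.
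\end{proof}

We use the modulus of a family of radial segments in the following form, which is the Cauchy-Schwarz inequality in polar coordinates. If $x\ge1$, $\rho\ge0$ is a Borel function, and $\int_{r_x}^1\rho(r\omega)\,dr\ge\ell>0$ for almost every $\omega$ in a measurable set $E\subset\Sn$, then
\begin{equation}\label{modulus}
\sigma(E)\le\frac{\log(1/r_x)}{\ell^2}\int_\D\rho^2\,dm\le\frac{Ce^{-x}}{\ell^2}\int_\D\rho^2\,dm .
\end{equation}
Here $dm$ is area measure.

The next lemma is essentially due to Benedict, see \cite[Theorem 1.1]{B1} and \cite[Theorem 1.1]{B2}, and see \cite{AK} for $H^p$. We include a proof that covers both metrics at once.

\begin{lemma}\label{maxmod}
We have $f\in H^\psi$ if and only if $M\in\LL^\psi$, and $f\in H^\psi_I$ if and only if $M_I\in\LL^\psi$. Neither space changes if the supremum in its definition is moved inside the integral.
\end{lemma}

\begin{proof}
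Let $U$ be either $|f|$ or $|f|_I$, and let $M_U$ be the corresponding maximum modulus. Since $U$ is the composition of $f$ with a locally $1$-Lipschitz function, it is continuous, belongs to $W^{1,2}_{loc}(\D)$, and satisfies $|\nabla U|^2\le KJ_f$ almost everywhere. In particular it is locally absolutely continuous on almost every radius. As $|f|\le U$,
\begin{equation}\label{energy}
\int_{\{U\le\lambda\}}|\nabla U|^2\,dm\le K\pi\lambda^2\qquad\text{for all }\lambda>0.
\end{equation}

Let $U^+(\omega)=\sup_rU(r\omega)$. For $j\ge1$, apply \eqref{modulus} with $\ell=M_U(j)$ and $\rho=|\nabla U|\chi_{\{U\le2\ell\}}$ to get $\sigma(\{U^+>2M_U(j)\})\le Ce^{-j}$. Therefore
\begin{equation}\label{summation}
\begin{split}
\int_{\Sn}\psi(\delta U^+/2)\,d\sigma&\le2\pi\psi(\delta M_U(1))+C\sum_{j\ge1}\psi(\delta M_U(j+1))e^{-j}\\
&\le C\int_0^\infty\psi(\delta M_U(x))e^{-x}\,dx .
\end{split}
\end{equation}

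It remains to show that $M_U\in\LL^\psi$ when the integrals $\int\psi(\delta U(r\omega))\,d\sigma$ are bounded. We may assume that $M_U(x_*)>M_U(1)$ for some $x_*$. Let $x\ge x_*$. The value $\lambda=M_U(x)$ is attained on a circle $|z|=r_y$ with $1<y\le x$. By \eqref{upper} and \eqref{growth} there is an arc $J\subset\Sn$ with $\sigma(J)\ge ce^{-y}$ on which $U(r_y\omega)\ge\lambda/e$. Given an integer $n\geq1$, let $\rho=|\nabla U|/U$ on the set $\{e^{-n-1}\lambda<U\le\lambda/e\}$ and $\rho=0$ elsewhere. Splitting this set into $n$ layers, we get $\int\rho^2\,dm\le e^2K\pi n$ from \eqref{energy}. By \eqref{modulus} with $\ell=n$,
\[
\sigma\big(\{\omega\in J:\inf_{r\ge r_y}U(r\omega)<e^{-n-1}\lambda\}\big)\le Ce^{-y}/n,
\]
which is at most $\sigma(J)/2$ for a suitable $n=n(K)$. With $c_0=e^{-n-1}$ we conclude that
\[
\sigma(\{\omega:U(r_X\omega)\ge c_0M_U(x)\})\ge ce^{-x}\qquad\text{whenever }x_*\le x\le X .
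\]
For $t>0$ the set $\{x\in[x_*,X]:c_0M_U(x)\ge t\}$ is empty or an interval $[a,X]$. In the latter case its measure with respect to $e^{-x}dx$ is at most $e^{-a}\le C\sigma(\{\omega:U(r_X\omega)\ge t\})$. Hence
\[
\int_{x_*}^X\psi(c_0\delta M_U(x))e^{-x}\,dx\le C\int_{\Sn}\psi(\delta U(r_X\omega))\,d\sigma ,
\]
and we let $X\to\infty$.
\end{proof}

The last lemma of this section is a form of the square root estimate of Keogh \cite{K} for the length of the image of a radius. See Beardon and Carne \cite{BC} for its history and for a treatment by hyperbolic geometry.

\begin{lemma}\label{area}
If $0\le a<b$, then $M_I(b)\le M_I(a)+CM(b+1)\sqrt{1+b-a}$.
\end{lemma}

\begin{proof}
Let $z=r_x\omega$ with $a\le x\le b$, and put $z_j=r_{a+j}\omega$ for the integers $0\le j\le x-a$. The disks $B_h(z_j,1/2)$ are disjoint and their images lie in $B(0,M(b+1))$. Comparing areas and using \eqref{cover} gives $\sum_jd_f(z_j)^2\le CM(b+1)^2$. By \eqref{upper} we have $|f(z)|_I\le M_I(a)+C\sum_jd_f(z_j)$. Now apply the Cauchy-Schwarz inequality.
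\end{proof}

\section{$H^\psi\subset H^\phi_I$ when \eqref{cond} holds}

In Sections 4--6 the constants may also depend on the mapping, the profile, the growth functions and $\delta$. The first lemma explains the role of $\hpsi$.

\begin{lemma}\label{delay}
For every profile, $N\in\LL^\psi$ if and only if $T\in\LL^{\hpsi}$.
\end{lemma}

\begin{proof}
Since $x_{k+1}\ge x_k+\kappa$, the integral $\int_0^\infty\psi(\delta N(x))e^{-x}dx$ is comparable to the sum $\sum_k\psi(\delta e^k)e^{-\kappa k}e^{-u_k}$. On the other hand, Tonelli's theorem gives
\begin{equation}\label{tonelli}
\int_0^\infty\hpsi(\delta T(u))e^{-u}\,du=\hpsi(\delta)+\sum_{k\ge1}\big(\hpsi(\delta e^k)-\hpsi(\delta e^{k-1})\big)e^{-u_k}.
\end{equation}
For large $k$ the difference in parentheses lies between $c\psi(\delta e^{k-1})e^{-\kappa k}$ and $C\psi(\delta e^k)e^{-\kappa k}$.
\end{proof}

\begin{lemma}\label{profile}
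Let $M_U$ be either $M$ or $M_I$. There is a profile such that $cN(x)\le M_U(x)\le CN(x)$ for all $x\ge1$.
\end{lemma}

\begin{proof}
Put $R(x)=\sup_{s\ge0}M_U(x+s)e^{-s/\kappa}$. This function is positive and nondecreasing, and by \eqref{growth} it is comparable to $M_U$ on $[1,\infty)$. It satisfies $R(x+s)\le e^{s/\kappa}R(x)$, and so it is continuous. The points $x_k=\inf\{x\ge0:R(x)\ge e^kR(0)\}\in[0,\infty]$ thus satisfy $x_0=0$ and $x_{k+1}\ge x_k+\kappa$. Hence $u_k=x_k-\kappa k$ is a profile, and $N\le R/R(0)\le eN$.
\end{proof}

By Lemmas \ref{maxmod} and \ref{delay}, $f\in H^\phi_I$ exactly when the profile of $M_I$ satisfies $T\in\LL^{\hphi}$. In particular, for any two growth functions,
\begin{equation}\label{monotone}
\widehat{\phi_2}(\delta t)\le C\widehat{\phi_1}(t)\ \text{ for all }t\quad\Longrightarrow\quad H_I^{\phi_1}\subset H_I^{\phi_2}.
\end{equation}
We next estimate $M_I$ using only the profile of $M$.

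\begin{lemma}\label{pointwise}
Consider the profile of $M$ given by Lemma \ref{profile}. Then $M_I(x)\le C\Lambda(x+1)$ for all $x\geq0$. If $S\in\LL^{\hphi}$, then $f\in H^\phi_I$.
\end{lemma}

\begin{proof}
Let $x_n\le x<x_{n+1}$. We have $M(b+1)\le CN(b+1)\le CN(b)$ for all $b\geq0$. Applying Lemma \ref{area} to the intervals $[x_k,x_{k+1}]$, $k<n$, and $[x_n,x]$, we obtain
\[
M_I(x)\le C\sum_{k\le n}e^k\sqrt{1+x-x_k}\le C\Lambda(x+1).
\]

Define a second profile by $u_0'=0$ and $u_i'=\sup\{u:S(u)\le e^i\}$ for $i\ge1$, and mark the associated objects with primes. This profile is finite because $S(u)\ge\sqrt u$, and $T'(u)\le S(u+1)$. So if $S\in\LL^{\hphi}$, then $N'\in\LL^\phi$ by Lemma \ref{delay}. By monotone convergence $S(u_i')\le e^i$, and hence
\[
\Lambda(x_i')=\sum_ke^k\sqrt{(u_i'-u_k+\kappa(i-k))_+}\le S(u_i')+\sum_{k<i}e^k\sqrt{i-k}\le2e^i .
\]
Thus $\Lambda\le2eN'$. It follows that $M_I\in\LL^\phi$, and Lemma \ref{maxmod} applies.
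\end{proof}

Condition \eqref{cond} amounts to a weak type estimate for the passage from $T$ to $S$. To turn it into an integral estimate we cut $S$ at the places where it doubles, in the spirit of the truncation method of Maz'ya \cite{M}.

\begin{lemma}\label{truncation}
Suppose that \eqref{cond} holds. If a profile satisfies $T\in\LL^{\hpsi}$, then $S\in\LL^{\hphi}$.
\end{lemma}

\begin{proof}
If $\hpsi$ is bounded, then $W_\psi(y)=\infty$ for large $y$. In that case \eqref{cond} says that $\hphi$ is bounded, and there is nothing to prove. So let $\hpsi$ be unbounded. Choose $\epsilon>0$ so that the numbers $a_j=\hpsi(\epsilon T(j))e^{-j}$ have a finite sum. Then $T$ and $S$ are finite everywhere.

Let $0\le m<n$ be integers and put $b=e\sum_{m<j\le n}a_j$, so that $1\le\hpsi(\epsilon T(u))\le be^u$ on $[m,n]$. If $u_k\le n$, then $v_k=\max\{u_k,m\}$ lies in $[m,n]$ and $e^k\le T(v_k)$, whence $\hpsi(\epsilon e^k)\le be^{v_k}$. By the subadditivity of the square root,
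\begin{equation}\label{increment}
S(n)-S(m)\le\sum_{u_k\le n}e^k\sqrt{n-v_k}\le\sum_{k\ge0}e^k\Big(\log^+\frac{be^n}{\hpsi(\epsilon e^k)}\Big)^{1/2}\le\frac2\epsilon W_\psi(be^n).
\end{equation}
In the last step we compared the $k$th term with the part of the integral \eqref{W} over $[\epsilon e^{k-1},\epsilon e^k]$.

Let $j_0=0$, and let $j_{i+1}$ be the least integer $j>j_i$ with $S(j)\ge2S(j_i)$. It exists since $S$ is unbounded, and $j_1=1$. The numbers $b_i=e\sum_{j_{i-1}<j\le j_i}a_j$ have a finite sum. For $i\ge1$ and $j_i\le j<j_{i+1}$, inequality \eqref{increment} gives
\[
S(j)\le2S(j_i)\le4\big(S(j_i)-S(j_{i-1})\big)\le\frac8\epsilon W_\psi(b_ie^{j_i}).
\]
Therefore, by \eqref{cond},
\[
\sum_{j\ge1}\hphi\Big(\frac{\delta\epsilon}8S(j)\Big)e^{-j}\le C\sum_{i\ge1}b_ie^{j_i}\sum_{j\ge j_i}e^{-j}\le C\sum_{i\ge1}b_i<\infty .
\]
As $S$ is nondecreasing, $S\in\LL^{\hphi}$.
\end{proof}

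\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Let $f\in H^\psi$. By Lemmas \ref{maxmod} and \ref{delay}, the profile of $M$ satisfies $T\in\LL^{\hpsi}$. Lemma \ref{truncation} gives $S\in\LL^{\hphi}$, and Lemma \ref{pointwise} gives $f\in H^\phi_I$.
\end{proof}

\section{Counterexamples when \eqref{cond} fails}

Our examples are spirals, as are those of \cite[Section 5]{KB}. There the hyperbolic distance is estimated up to a constant factor. For general growth functions we need to know it up to an additive constant, and so we write down the mappings rather than their images. We work in the strip $\Sigma=\{\zeta:|\im\zeta|<\pi/2\}$, the image of $\D$ under
\[
\zeta(z)=\log\frac{1+z}{1-z}.
\]
The following criterion is proved by the classical averaging argument of Noshiro and Warschawski. Its case of constant $F'$ corresponds to Royster's condition \cite{R} for the univalence of a complex power.

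\begin{lemma}\label{univalent}
Let $F$ be analytic in $\Sigma$ with $|F'-1|\le1$ and $F'\ne0$ everywhere. Then $e^F$ is injective.
\end{lemma}

\begin{proof}
The set $\{w\ne0:|w-1|\le1\}=\{w\neq0:\re(1/w)\ge1/2\}$ is convex. So for $\zeta_1,\zeta_2\in\Sigma$ we have $F(\zeta_1)-F(\zeta_2)=w(\zeta_1-\zeta_2)$ with $w$ in this set. If the left side equals $2\pi ik$ with $k$ an integer, then
\[
\pi>|\im(\zeta_1-\zeta_2)|=2\pi|k|\re(1/w)\ge\pi|k|.
\]
Hence $k=0$ and $\zeta_1=\zeta_2$.
\end{proof}

\begin{lemma}\label{spiral}
For every finite profile there is a $K$-quasiconformal mapping $f$ of $\D$ with $f(0)=0$ such that $M\le CN$ and $M_I(x_n)\ge c\Lambda(x_n)$ for all $n$.
\end{lemma}

\begin{proof}
Put $t_k=Kx_k$ and $\ell_k=t_{k+1}-t_k\ge1/2$. Define $a,b:\R\to[0,\infty)$ to be zero on the negative axis, and for $t_k\le t<t_{k+1}$ let
\[
a(t)=\frac1{\ell_k},\qquad
b(t)=\begin{cases}\ell_k^{-3/2}\min\{t-t_k,\,t_{k+1}-t\}&\text{if }\ell_k\ge1,\\0&\text{if }\ell_k<1.\end{cases}
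\]
Then $a\le2$, $b\le1/2$, and $b$ is Lipschitz. With $q=\min\{a,2-a\}$ we have
\begin{equation}\label{slow}
b^2\le q\quad\text{and}\quad|b'|\le q\quad\text{almost everywhere}.
\end{equation}
The primitives $A(t)=\int_0^ta$ and $B(t)=\int_0^tb$ satisfy
\begin{equation}\label{AB}
A(t_k)=k,\qquad B(t_{k+1})-B(t_k)\ge(\sqrt{\ell_k}-1)/4 .
\end{equation}
They will govern the modulus and the argument of our mapping.

We smooth these functions with the kernel $P(\zeta)=\frac1{16}\cosh^{-2}(\zeta/8)$. From the formula $\cosh(s+iv)=\cosh s\cos v+i\sinh s\sin v$ we see that for $\zeta=t+iy\in\Sigma$
\begin{equation}\label{kernel}
|\arg P(\zeta)|\le\pi/8,\qquad P(t)\le|P(\zeta)|\le2P(t).
\end{equation}
Write $(P*h)(\zeta)=\int_\R P(\zeta-s)h(s)\,ds$. This is analytic in $\Sigma$ when $h$ has at most linear growth. Also $P*1=1$, and $(P*h)'=P*h'$ for Lipschitz $h$. Let $\eta=1/40$ and
\[
F=P*(A+i\eta B).
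\]
Since $A$ and $B$ are Lipschitz, \eqref{kernel} yields an absolute constant $C_0$ with
\begin{equation}\label{close}
|F(t+iy)-A(t)-i\eta B(t)|\le C_0\qquad\text{in }\Sigma .
\end{equation}

We claim that $|F'-1|<1$. Fix $\zeta=t+iy\in\Sigma$ and write $F'(\zeta)=\alpha+i\eta\beta$, where $\alpha=(P*a)(\zeta)$ and $\beta=(P*b)(\zeta)$. Note that $2-\alpha=(P*(2-a))(\zeta)$. By \eqref{kernel}, both $\alpha$ and $2-\alpha$ are nonzero and have arguments in $[-\pi/8,\pi/8]$, and the number $\mu=\min\{|\alpha|,|2-\alpha|\}>0$ satisfies $(P*q)(t)\le2\mu$. Since one of $|\alpha|$ and $|2-\alpha|$ is at least $1$,
\[
1-|\alpha-1|^2=\re\big(\alpha\,\overline{(2-\alpha)}\big)\ge\mu/2 .
\]
In particular $|\alpha-1|\le1$. Clearly $|\im\alpha|\le\mu$ and $|\beta|\le2(P*b)(t)\le1$. Using \eqref{slow}, Jensen's inequality, and the fact that $P*b$ is real on $\R$, we also get
\[
|\beta|^2\le4(P*b^2)(t)\le8\mu,\qquad|\im\beta|\le\frac\pi2\cdot2(P*|b'|)(t)\le2\pi\mu .
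\]
The claim follows, because
\begin{align*}
1-|F'(\zeta)-1|^2&=1-|\alpha-1|^2+2\eta\im\big(\beta\,\overline{(\alpha-1)}\big)-\eta^2|\beta|^2\\
&\ge\mu\Big(\frac12-2\eta(2\pi+1)-8\eta^2\Big)>0 .
\end{align*}

By Lemma \ref{univalent}, $G=e^F$ is conformal in $\Sigma$. Thus
\[
f(z)=G\big(K\re\zeta(z)+i\im\zeta(z)\big)-G(0)
\]
is $K$-quasiconformal. If $|z|\le r_x$ then $\re\zeta(z)\le x$, and so \eqref{close} gives $M(x)\le Ce^{A(Kx)}\le CN(x)$.

Let $n\ge1$ and $D_n=|f(r_{x_n})|_I$. This is the infimum of $\length(G\circ\gamma)=\int_\gamma|G|\,|dF|$ over the curves $\gamma$ that join $0$ to $t_n$ in $\Sigma$. Such a curve contains non-overlapping subarcs $\gamma_k$, $0\le k<n$, where $\gamma_k$ joins the two vertical sides of $\Sigma\cap\{t_k\le\re\zeta\le t_{k+1}\}$ within that set. By \eqref{AB} and \eqref{close}, $|G|\ge e^{k-C_0}$ on $\gamma_k$ and $\int_{\gamma_k}|dF|\ge c\sqrt{\ell_k}-C$. Hence
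\[
\sum_{k<n}e^k\sqrt{\ell_k}\le CD_n+Ce^n .
\]
Moreover $D_n>0$ and $D_n\ge|G(t_n)-G(0)|\ge e^{n-C_0}-e^{C_0}$, so that $e^n\le CD_n$. Finally,
\[
\Lambda(x_n)\le\sum_{k<n}e^k\sum_{k\le j<n}\sqrt{\ell_j}\le2\sum_{j<n}e^j\sqrt{\ell_j}\le CD_n\le CM_I(x_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume that $H^\psi\subset H^\phi_I$. We first show that for every finite profile with $T\in\LL^{\hpsi}$ there are $\delta,C>0$ such that
\begin{equation}\label{test}
\hphi(\delta\Lambda(x_n))\le Ce^{u_n}\qquad\text{for all }n\ge1 .
\end{equation}
By Lemmas \ref{delay} and \ref{maxmod}, the mapping of Lemma \ref{spiral} belongs to $H^\psi$, and so it satisfies $M_I\in\LL^\phi$. Write $\lambda_k=\Lambda(x_k)$. Integrating over the intervals $[x_k,x_k+\kappa]$, we find $\delta>0$ with $\sum_k\phi(\delta\lambda_k)e^{-x_k}<\infty$. Since $\lambda_k\ge\sqrt\kappa\,e^{k-1}$ for $k\ge1$,
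\[
\hphi(\delta\lambda_n)-\hphi(\delta\lambda_1)\le\sum_{k=2}^n\frac{\phi(\delta\lambda_k)}{\kappa(\delta\lambda_{k-1})^{\kappa}}\le C\sum_{k=2}^n\phi(\delta\lambda_k)e^{-x_k}e^{u_k}\le Ce^{u_n},
\]
which proves \eqref{test}.

If $\hpsi$ is bounded, we apply \eqref{test} to the profile $u_k\equiv0$. It shows that $\hphi$ is bounded, and so \eqref{cond} holds.

Now let $\hpsi$ be unbounded, so that $W_\psi$ is finite and nondecreasing, and suppose that \eqref{cond} fails. Then for each $i\ge1$ there are arbitrarily large $y_i$ with
\begin{equation}\label{bad}
\hphi(W_\psi(y_i)/i)\ge e^{2i}y_i .
\end{equation}
Put $Y_k=\hpsi(e^k)$ and $n_0=0$. Inductively choose $y_i\ge Y_{n_{i-1}}$ satisfying \eqref{bad}, and let $n_i$ be the first index with $Y_{n_i}>y_i$. Both $n_i$ and $y_i$ are strictly increasing. Define a finite profile by $u_0=0$ and
\[
u_k=i+\frac12\log\big(y_i\min\{Y_k,y_i\}\big),\qquad n_{i-1}<k\le n_i .
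\]
In this range $\min\{Y_k,y_i\}\ge Y_{k-1}$, and therefore
\[
\sum_{n_{i-1}<k\le n_i}(Y_{k-1}-Y_{k-2})e^{-u_k}\le\frac{e^{-i}}{\sqrt{y_i}}\int_1^{y_i}\frac{dt}{\sqrt t}\le2e^{-i}.
\]
By \eqref{tonelli} with $\delta=1/e$ we have $T\in\LL^{\hpsi}$, so \eqref{test} applies. Now $u_{n_i}=i+\log y_i$, and $x_{n_i}-x_k\ge u_{n_i}-u_k\ge\frac12\log(y_i/Y_k)$ for all $0\le k<n_i$. Consequently
\[
W_\psi(y_i)\le e\sum_{0\le k<n_i}e^k\sqrt{\log(y_i/Y_k)}\le4\Lambda(x_{n_i}).
\]
Thus \eqref{test} gives $\hphi(\delta W_\psi(y_i)/4)\le Ce^iy_i$, contradicting \eqref{bad} for large $i$.
\end{proof}

\section{The optimal target and the doubling condition}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $\hpsi$ is bounded, then \eqref{cond} holds with $\phi=\psi$, and $H^\psi_I=H^\psi$ is the smallest target. Otherwise $W_\psi$ is an increasing homeomorphism of $[1,\infty)$ onto $[0,\infty)$. Let $\Theta$ be its inverse, and define the growth function
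\begin{equation}\label{sharp}
\psi^\sharp(t)=\int_0^ts^\kappa\,d\Theta(s).
\end{equation}
For $t\ge1$, Tonelli's theorem gives
\[
\widehat{\psi^\sharp}(t)=1+\frac1\kappa\int_0^ts^\kappa\big(\max\{s,1\}^{-\kappa}-t^{-\kappa}\big)\,d\Theta(s).
\]
The integrand lies in $[0,1]$, and it is at least $1-2^{-\kappa}$ when $1\le s\le t/2$. Hence $c\Theta(t/2)\le\widehat{\psi^\sharp}(t)\le C\Theta(t)$ for all $t\ge0$. Condition \eqref{cond} says that $\hphi(\delta t)\le C\Theta(t)$ for all $t$. So it holds for $\phi=\psi^\sharp$, and whenever it holds we have $H_I^{\psi^\sharp}\subset H^\phi_I$ by \eqref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
We must show that \eqref{cond} with $\phi=\psi$ holds exactly when $\hpsi$ is doubling. Assume \eqref{cond}, let $t>0$, and take $y=e^{4/\delta^2}\hpsi(t)$. Restricting the integral \eqref{W} to $[0,t]$ gives $W_\psi(y)\ge2t/\delta$, and so $\hpsi(2t)\le Ce^{4/\delta^2}\hpsi(t)$.

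Conversely, let $\hpsi$ be doubling. We may assume that it is unbounded. Given $y\ge1$, choose $t\ge1$ with $\hpsi(t)=y$. Doubling provides $D,q\ge1$, independent of $y$, such that $y/\hpsi(st)\le Ds^{-q}$ for $0<s\le1$. Thus
\[
W_\psi(y)\le t\int_0^1\sqrt{\log(Ds^{-q})}\,ds=C_1t,
\]
and \eqref{cond} holds with $\delta=1/C_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
If $\psi(2t)\le C\psi(t)$ for $t\ge1$, then $\hpsi$ is doubling. For the converse, let $\psi(t)/t^p$ be nondecreasing on $[1,\infty)$ with $p>\kappa$. Then
\[
c\,\hpsi(t)\le\psi(t)t^{-\kappa}\le C\hpsi(2t)\qquad\text{for }t\ge1,
\]
so the doubling of $\hpsi$ implies that of $\psi$ on $[1,\infty)$.

For $p=\kappa$, let $\psi(t)=t^\kappa\nu(\log t)$, where $\nu$ is continuous and nondecreasing, $\nu=1$ on $(-\infty,1]$, and $\nu=j!$ on $[j^2,(j+1)^2-1]$ for $j\ge1$. Then $\psi$ is not doubling on $[1,\infty)$. However, $\hpsi(e^s)=1+\int_0^s\nu$ for $s\geq0$. If $(j+1)^2-2\le s\le(j+2)^2-2$ with $j\geq 1$, then
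\[
\hpsi(e^{s+1})-\hpsi(e^s)\le(j+1)!\le2(2j-1)\,j!\le2\hpsi(e^s).
\]
Hence $\hpsi$ is doubling and $H^\psi=H^\psi_I$.
\end{proof}

\section{The constant for $\psi(t)=t^p$}

In this section $f$ is conformal, $p\ge2$, and $C$ is absolute. We write $\|\cdot\|_p$ for the norm of $L^p((0,\infty),e^{-x}dx)$ and put
\[
V(\omega)=\int_0^1|f'(r\omega)|\,dr,\qquad L(x)=\max_{\omega\in\Sn}\int_0^{r_x}|f'(r\omega)|\,dr .
\]
Factors that are polynomial in $p$ will be harmless once we take $p$th roots, but the length-area estimate is now needed with its sharp constant.

\begin{lemma}\label{hardy}
We have $\|L\|_p^p\le Cp\,(2p)^{p/2}\|M\|_p^p$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Sn$ and $x>0$. Let $s=\log(4p+4)$, $R=r_{x+s}$, and $G(\zeta)=f(R\omega\tanh(\zeta/2))$ for $\zeta\in\Sigma$. The function $y\mapsto\int_\R|G'(t+iy)|^2dt$ is convex on $(-\pi/2,\pi/2)$, so its value at $0$ is at most its mean. That mean is the area of $G(\Sigma)$ divided by $\pi$. Substituting $r=R\tanh(t/2)$ we get
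\[
\int_0^R|f'(r\omega)|^2\,\frac{R^2-r^2}{2R}\,dr\le M(x+s)^2 .
\]
For $r\le r_x$ we have $1-R^2\le4e^{-s}(1-r^2)$, that is, $1-r^2\le(1+1/p)(R^2-r^2)$. So the function $g(t)=|\frac d{dt}f(r_t\omega)|$ satisfies
\[
E(x):=\int_0^xg(t)^2\,dt=\int_0^{r_x}|f'(r\omega)|^2\,\frac{1-r^2}2\,dr\le\Big(1+\frac1p\Big)M(x+s)^2=:Q(x).
\]
By the Cauchy-Schwarz inequality and an integration by parts,
\[
\Big(\int_0^xg\,dt\Big)^2\le p\int_0^xe^{(x-t)/p}g(t)^2\,dt=pE(x)+\int_0^xe^{t/p}E(x-t)\,dt .
\]
Since $Q$ does not depend on $\omega$, it follows that $L(x)^2\le pQ(x)+\int_0^xe^{t/p}Q(x-t)\,dt$. Extend $Q$ by zero to the negative axis. Then $\|Q(\cdot-t)\|_{p/2}=e^{-2t/p}\|Q\|_{p/2}$, and Minkowski's inequality gives
\[
\|L\|_p^2\le\Big(p+\int_0^\infty e^{-t/p}\,dt\Big)\|Q\|_{p/2}\le2p\Big(1+\frac1p\Big)e^{2s/p}\|M\|_p^2 .
\]
Now raise this to the power $p/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
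Let $j\ge1$ and $\lambda=L(j)$. If $V(\omega)>(1+1/p)\lambda$, then the image of $[r_j\omega,\omega)$ contains an arc of length $\lambda/p$ on which $|f|\le(1+1/p)\lambda$. We apply \eqref{modulus} with $\rho=|f'|\chi_{\{|f|\le2\lambda\}}$ and $\ell=\lambda/p$ to get
\[
\sigma(\{V>(1+1/p)L(j)\})\le Cp^2e^{-j}.
\]
Summing as in \eqref{summation} yields $\int_{\Sn}V^p\,d\sigma\le Cp^2\|L\|_p^p$. An inequality of Hardy and Littlewood \cite[p.~411]{HL} states that every analytic function on $\D$ satisfies
\[
\int_0^1\max_{|z|=r}|f(z)|^p\,dr\le\frac12\sup_{0<r<1}\int_{\Sn}|f(r\omega)|^p\,d\sigma .
\]
As $dr_x/dx\ge e^{-x}/2$, the left side is at least $\|M\|_p^p/2$. Together with Lemma \ref{hardy} this gives
\[
\int_{\Sn}V^p\,d\sigma\le Cp^3(2p)^{p/2}\sup_{0<r<1}\int_{\Sn}|f(r\omega)|^p\,d\sigma .
\]
Since $|f(r\omega)|_I\le V(\omega)$, we obtain $C_p\le(Cp^3)^{1/p}\sqrt{2p}$, which implies the upper bound.

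For the lower bound we use logarithmic spirals. Let $0<a<1/p$, $b=\sqrt{2a-a^2}$ and $w=a+ib$. Then $|w-1|=1$ and $|w|=\sqrt{2a}$, and $f(z)=e^{w\zeta(z)}-1$ is conformal by Lemma \ref{univalent}. In $\Sigma$ the quotient $|e^{w\zeta}|/e^{a\re\zeta}$ lies between $e^{-\pi b/2}$ and $e^{\pi b/2}$. Hence, with $v(z)=e^{a\re\zeta(z)}=|\frac{1+z}{1-z}|^a$, we have $|f(z)|\le e^{\pi b/2}v(z)+1$ and
\[
|f(z)|_I\ge|w|e^{-\pi b/2}\Big|\int_0^{\re\zeta(z)}e^{at}\,dt\Big|=\sqrt{2/a}\;e^{-\pi b/2}\,|v(z)-1| .
\]
The quantity $\sup_r\int_{\Sn}v(r\omega)^p\,d\sigma$ is finite, and it tends to $\infty$ as $a$ increases to $1/p$. Using Minkowski's inequality and passing to this limit, we conclude that
\[
C_p\ge\sqrt{2p}\,\exp\big(-\pi\sqrt{2/p}\,\big)\ge\sqrt{2p}-2\pi .\qedhere
\]
\end{proof}

\end{document}
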